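\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\para}{\par\medskip\refstepcounter{theorem}\noindent\thetheorem.\ }
\newenvironment{pfclaim}{\noindent{\em Proof of the claim:\/}}{\par\smallskip}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\D{{\mathbb D}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cF{{\mathscr F}}
\def\cH{{\mathscr H}}
\def\cM{{\mathscr M}}
\def\cO{{\mathscr O}}
\def\fm{{\mathfrak m}}
\def\Res{\mathrm{Res}}
\def\ord{\mathrm{ord}}
\def\Tr{\mathrm{Tr}}
\def\Nm{\mathrm{N}}
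\def\dlog{\,d\!\log}

\begin{document}
\title{Deep ramification does not imply almost purity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Almost purity is valued above all for its effect on Galois cohomology. Let $C:=\mathbb C_p$, with ring of integers $C^+$ and maximal ideal $\fm$. Let $A$ be the ring of power-bounded functions on a tower of coverings of a smooth affinoid space over $C$, and $B$ the corresponding ring for a further finite \'etale covering with Galois group $G$. When the tower is ramified enough, the trace $B\to A$ is almost surjective, and then $\fm$ annihilates the Tate cohomology of every $B$-module with semilinear $G$-action. The problem is to say what ``ramified enough'' means.

For valued fields of rank one the answer is known. By work of Tate, of Coates and Greenberg \cite{CG}, and in full generality of Gabber and Ramero \cite[\S6.6]{GR}, almost purity holds exactly for the {\em deeply ramified\/} fields. In residue characteristic $p$ these are the fields whose completion is perfectoid. In higher dimension, Faltings \cite{Fa} proved almost purity for towers of toric type, and Scholze \cite{Sch12} and Kedlaya and Liu \cite{KL} proved it for all perfectoid algebras. Their hypothesis asks for a large supply of global functions, and it can be hard to verify on a given tower.

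In chapter 7 of \cite{GR}, Gabber and Ramero work with a local hypothesis. They call a tower $(X_m)$ deeply ramified if every differential form becomes integral, locally on the limit $X_\infty$. They show that the residue fields of $X_\infty$ are then deeply ramified, and deduce a {\em weak purity theorem\/}: every finite \'etale covering of $X_\infty$ is weakly \'etale, in the almost sense, on each stalk of the sheaf $\cO^+$. The chapter ends with the observation that, to pass from stalks to Galois cohomology, one would need control of the higher cohomology of $\cO^+$-modules. This is left open.

The same gap has come up again in recent years. He \cite{He} proved that Shimura varieties of infinite level have perfectoid residue fields, and showed that this suffices for the Calegari--Emerton vanishing conjecture for these varieties. The passage from this stalkwise property to perfectoidness is studied in \cite{He2}. For towers with a $p$-adic Lie Galois group and surjective geometric Sen morphism, it is part of a conjecture of Rodr\'iguez Camargo \cite[Conj.~3.3.5]{RC}. The examples closest to our subject are a tower whose diamond is affinoid perfectoid though its completed ring of functions is not \cite[Rem.~5.5]{BCH}, and a perfectoid tower whose Sen morphism is not surjective \cite{QY}. In both, the limit is a perfectoid space.

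We show that the gap cannot be closed for general towers. In fact no condition on the residue fields, short of excluding algebraically closed ones, can close it. We construct a tower of connected finite \'etale coverings of the closed unit disc,
$$
\D=X_0\longleftarrow X_1\longleftarrow X_2\longleftarrow\cdots
$$
with the following properties (theorems \ref{th_tower} and \ref{th_nowhere}, corollary \ref{cor_trace}).
\begin{enumerate}
\item {\em Every completed residue field of $X_\infty$ is algebraically closed, and the tower is deeply ramified.}
\item {\em For every non-empty open subset $W\subset X_\infty$, the module $H^1(W,\cO^+/p)$ contains a copy of $C^+/p$.}
\item {\em Over every such $W$ there is a locally trivial Galois covering of degree $p$ for which the only constants that are traces of power-bounded functions are the multiples of $p$.}
\item {\em No non-empty open part of the diamond $\lim X_m^\diamond$ is a perfectoid space.}
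\end{enumerate}
Since $\Tr(1)=p$, property (iii) is the worst possible failure of almost purity, and it occurs for a covering where weak purity is a triviality. We deduce examples in every dimension (corollary \ref{cor_dim}). We also obtain a profinite group that acts freely on the points of an affinoid perfectoid space, with a nowhere perfectoid quotient (corollary \ref{cor_free}). In the positive direction, proposition \ref{prop_dich} shows that there is no intermediate behaviour: on a deeply ramified tower, each $H^i(W,\cO^+/p)$ is either almost zero or faithful over $C^+/p$.

Here is the method. A loop in the Berkovich space of a curve $U$ gives a class in $H^1(U,\cO^+/p)$. We certify that this class is far from zero by exhibiting a meromorphic function $g$ which is a $p$-th power at the boundary, whose divisor is divisible by $p$, and whose slopes run around the loop modulo $p$. Such a certificate does not in general lift to a wildly ramified covering $Z\to U$. By Tsen's theorem $g$ is a norm from $Z$, but the function upstairs has unwanted zeros and poles. In each fibre their orders add up to zero modulo $p$, so they cancel once the sheets of $Z$ are joined by small necks. This leaves $Z$ unchanged outside finitely many tiny discs, at the cost of some branch points, and we then trade those for additional wild sheets. Thus any given covering can be made locally trivial while all certificates are kept.

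Several ingredients are borrowed. Attaching a cycle to the slopes of a function is van der Put's idea of a current (see \cite{FvdP}). The gluing is rigid patching in the manner of Harbater and of Raynaud \cite{Ray}. The device of adding a high $p$-th power to make an \'etale map finite goes back to Nagata, Katz and Kedlaya \cite{Ked}, and was used for affinoids by Achinger \cite{Ach}. Proposition \ref{prop_dich} adapts the Frobenius argument of \cite[\S2]{Sch13}.

Let us be plain about the limits of the result. Our construction does not produce Galois coverings of the disc, and it needs a base with boundary. It therefore says nothing against the conjecture of Rodr\'iguez Camargo, nor about Shimura varieties. We do not know whether a deeply ramified tower that is Galois, with arbitrary profinite group, must be perfectoid.

\section{Cycles on affinoid curves}

This section provides the obstruction to almost vanishing. After recalling the structure of curves in section \ref{sec_prel}, we show in section \ref{sec_res} that residues make sense for sections of $\cO^+/p$ and obey a conservation law. The outcome is proposition \ref{prop_obstr}.

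\subsection{Some preliminaries on curves}\label{sec_prel}

\para A {\em curve\/} is a smooth strictly affinoid space $U$ over $C$, of pure dimension one. We write $|U|$ for its Berkovich space, $\partial U$ for its Shilov boundary (a finite set of points of type 2), $\cH(x)$ for the completed residue field at $x$, and $\cM(U)$ for the total ring of fractions of $\cO(U)$. If $f:Y\to U$ is a finite morphism of curves, then $\partial Y=f^{-1}(\partial U)$.

The sheaves $\cO^+$ and $\cO^+/p$ and their cohomology are taken on the adic space of $U$, with its analytic topology. This space maps continuously onto $|U|$, so a class $c\in H^1(|U|,\F_p)$ has an image in $H^1(U,\cO^+/p)$, which we denote again by $c$. The topological covering classified by $c$ is a finite \'etale covering of $U$.

An affinoid domain $U'\subset U$ is a {\em Weierstrass domain\/} if $\cO(U)\to\cO(U')$ has dense image. This property is transitive, and it is inherited by open and closed subsets and by preimages under morphisms of affinoids. We will often use that constants, and sections of $1+p^3\cO^+$, are $p$-th powers.

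\para\label{par_skel} A {\em vertex set\/} of $U$ is a finite set $\Sigma\supset\partial U$ of points of type 2, such that $|U|\setminus\Sigma$ is a disjoint union of open discs and of finitely many open annuli. The associated {\em skeleton\/} is a finite graph, with one edge for each annulus, and it is a deformation retract of $|U|$. By semistable reduction, every finite set of points of type 2 lies in a vertex set. If $f:Y\to U$ is finite, there are arbitrarily large $\Sigma$ such that $f^{-1}(\Sigma)$ is a vertex set, whose skeleton is the preimage of that of $\Sigma$, each open edge mapping homeomorphically onto an open edge. See \cite[\S3.5]{CTT} and \cite[\S5]{ABBR}.

Let $U'\subset U$ be an affinoid domain and suppose $\Sigma\supset\partial U'$. Then each component of $|U|\setminus\Sigma$ is either contained in $U'$, together with its closure, or disjoint from $U'$. Hence $U'$ has a skeleton which is a subgraph of that of $U$. In particular $H_1(|U'|,\F_p)\to H_1(|U|,\F_p)$ is injective.

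\para\label{par_flow} A {\em branch\/} at a point $x$ of type 2 is a germ of open annulus in $U$ with one end at $x$. Every branch is the beginning of an oriented edge of some skeleton. For an abelian group $\Lambda$, the group $H_1(|U|,\Lambda)$ is the group of $1$-cycles of any skeleton. So a class $s\in H_1(|U|,\Lambda)$ has a value $s(v)\in\Lambda$ on each branch $v$, and it is determined by its values on the edges of any one skeleton. If $f:Y\to U$ is finite, then \eqref{par_skel} gives
$$
(f_*s)(v)=\sum_{w\mapsto v}s(w)\qquad\text{for every $s\in H_1(|Y|,\Lambda)$.}
$$

\para\label{par_res} Let $v$ be a branch at $x$, and $\omega$ a meromorphic differential on an affinoid domain containing $v$. Represent $v$ by a thin annulus, with a coordinate $t$ such that $|t|$ decreases away from $x$. The coefficient $\Res_v\,\omega$ of $dt/t$ in $\omega$ is independent of these choices. We shall use the following facts, where $\phi$ and $g$ are meromorphic and $g$ is invertible as a meromorphic function.
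\begin{itemize}
\item[(R1)] $\ord_v(g):=\Res_v(d\!\log g)$ is an integer, and $|\Res_v(\phi\dlog g)|\leq|\phi(x)|$.
\item[(R2)] On an open disc or annulus, the sum of the residues of $\omega$ along the branches that enter it from its ends equals the sum of the residues of $\omega$ at its classical points.
\item[(R3)] If $\omega$ is meromorphic on $U$ and $x\notin\partial U$, the sum of $\Res_v\,\omega$ over the branches at $x$ is zero.
\item[(R4)] For $f:Y\to U$ finite and $g\in\cM(Y)^\times$, we have $\ord_v(\Nm_{Y/U}\,g)=\sum_{w\mapsto v}\ord_w(g)$.
\end{itemize}
For (R1), write $g=at^k(1+h)$ with $|h|<1$ on a thin annulus; then $tg'/g$ is bounded by $1$, and one lets the annulus shrink to $x$. (R2) and (R3) are cases of the residue theorem for wide open spaces \cite[Prop.~4.3]{Col}. (R4) holds because, for a finite map of annuli preserving orientations, the norm of a coordinate is a coordinate.

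\subsection{Residues modulo $p$}\label{sec_res}

\begin{definition}
A function $g\in\cM(U)^\times$ is {\em closed\/} if its order at every classical point is divisible by $p$, and its image in $\cH(x)$ is a $p$-th power for every $x\in\partial U$.
\end{definition}

\para Let $g$ be closed and $z\in H^0(U,\cO^+/p)$. Choose a finite covering of $U$ by affinoid domains $W_i$ on which $z$ lifts to $z_i\in\cO^+(W_i)$. Thus $|z_i-z_k|\leq|p|$ on $W_i\cap W_k$. By \eqref{par_skel}, every branch $v$ lies in some $W_i$. We set
$$
r(z,g)(v):=\Res_v(z_i\dlog g)\bmod p\ \in\ C^+/p.
$$
By (R1) this is independent of all choices. It is $C^+$-linear in $z$, and it does not change if $g$ is multiplied by a $p$-th power.

\begin{lemma}\label{lem_cycle}
The $r(z,g)(v)$ are the values of a class $r(z,g)\in H_1(|U|,C^+/p)$.
\end{lemma}
\begin{proof}
Write $r:=r(z,g)$, and let $\Sigma$ be any vertex set containing all the $\partial W_i$. It suffices to check that $r$ defines a cycle on the skeleton of every such $\Sigma$.

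Each component of $|U|\setminus\Sigma$ lies in some $W_i$. The residue of $z_i\dlog g$ at a classical point $a$ is $z_i(a)\cdot\ord_a(g)$, which lies in $pC^+$. By (R2), $r$ vanishes on the branches that enter the open discs, and takes opposite values at the two ends of each edge. It remains to see that the values of $r$ on the branches at a vertex $x$ add up to zero.

Suppose $x\notin\partial U$. As $\cM(U)$ is dense in $\cH(x)$, there is $\phi\in\cM(U)$ with $|(\phi-z_i)(x)|\leq|p|$ for one, hence for every, $i$ such that $x\in W_i$. By (R1) we have $r(v)\equiv\Res_v(\phi\dlog g)$ for every branch $v$ at $x$, and (R3) applies.

Suppose $x\in\partial U$. Since $g$ is closed, we can write $g=h^p(1+u)$ with $h,u\in\cM(U)$ and $|u(x)|\leq|p|$. Then
$$
d\!\log g=p\dlog h+\frac{u}{1+u}\dlog u,
$$
the last term being omitted if $u$ vanishes near $x$. By (R1), $r$ vanishes on every branch at $x$.
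\end{proof}

\para Taking $z=1$, we attach to every closed function $g$ the class
$$
s(g)\in H_1(|U|,\F_p),\qquad s(g)(v)=\ord_v(g)\bmod p.
$$

\begin{proposition}\label{prop_obstr}
Let $g$ be a closed function on a curve $U$, and $c\in H^1(|U|,\F_p)$ a class with $\langle c,s(g)\rangle\neq0$. Then the annihilator in $C^+$ of $c\in H^1(U,\cO^+/p)$ is $pC^+$.
\end{proposition}
\begin{proof}
Let $\tilde U\to U$ be the covering classified by $c$, and $\sigma$ the generator of its group. Suppose $\lambda c=0$ with $\lambda\in C^+$. This means that there is $z\in H^0(\tilde U,\cO^+/p)$ with $\sigma^*z=z+\lambda$. The pullback $\tilde g$ of $g$ is closed, so lemma \ref{lem_cycle} gives a cycle $r:=r(z,\tilde g)$ on $\tilde U$. Fix a skeleton of $U$; its preimage is a skeleton of $\tilde U$. For an oriented edge $\tilde e$ lying over $e$ we have
$$
r(\sigma\tilde e)=r(\tilde e)+\lambda\cdot s(g)(e).
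$$
Orient each edge of $U$, and choose a lift $\tilde x$ of each vertex $x$. If $e$ runs from $x$ to $y$, let $\tilde e$ be the lift that starts at $\tilde x$. It ends at $\sigma^{c(e)}\tilde y$, where the cochain $e\mapsto c(e)$ represents $\pm c$. The lift that ends at $\tilde y$ is $\sigma^{-c(e)}\tilde e$. Adding up the cycle conditions for $r$ at all the vertices $\tilde x$, we get
$$
0=\sum_e\bigl(r(\tilde e)-r(\sigma^{-c(e)}\tilde e)\bigr)=\lambda\sum_ec(e)\,s(g)(e)=\pm\lambda\langle c,s(g)\rangle
$$
in $C^+/p$. Hence $\lambda\in pC^+$.
\end{proof}

\section{Surgery on finite coverings}

We now explain how to split a given covering locally without losing any closed function. Section \ref{sec_norm} lifts a closed function to the covering, at the price of a divisor. Section \ref{sec_necks} absorbs the divisor, at the price of some branch points. Section \ref{sec_branch} removes the branch points.

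Throughout, $\D$ is the closed unit disc with coordinate $T$, and $X$ is a connected finite \'etale covering of $\D$. The pullback of $T$ to any curve over $\D$ is again called $T$. We fix a connected finite \'etale Galois covering $Z\to X$, with group $G$ of order $n$. We say that a finite \'etale covering of $X$ is {\em locally split over\/} a curve $Y\to X$ if it becomes trivial on each member of a finite covering of $Y$ by affinoid domains.

\subsection{A norm equation}\label{sec_norm}

\begin{lemma}\label{lem_alg}
{\em(i)} Up to isomorphism, $\D$ has only countably many finite \'etale coverings.

{\em(ii)} The elements of $\cO(X)$ that are algebraic over $C(T)$ are dense in $\cO(X)$.
\end{lemma}
\begin{proof}
Let $R$ be the henselization of $(C^+\cap\overline\Q)[T]$ along $p$. It is a countable ring without $p$-torsion, and its $p$-adic completion is $C^+\langle T\rangle$. By the last proposition of \cite[\S5.4]{GR}, base change is an equivalence from finite \'etale $R[1/p]$-algebras to finite \'etale $C\langle T\rangle$-algebras. This gives (i). If $\cO(X)$ is the base change of $A$, the image of $A$ is dense in $\cO(X)$ and algebraic over $C(T)$, which gives (ii).
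\end{proof}

\begin{lemma}\label{lem_norm}
Let $U\subset X$ be a Weierstrass domain, $Z_U$ its preimage in $Z$, and $g$ a closed function on $U$. There exists $g'\in\cM(Z_U)^\times$ which is a $p$-th power in $\cH(y)$ for every $y\in\partial Z_U$, and such that $\Nm(g')/g$ is a $p$-th power in $\cM(U)$.
\end{lemma}
\begin{proof}
Let $K\subset\cM(X)$ and $L\subset\cM(Z)$ be the subfields of elements algebraic over $C(T)$. By lemma \ref{lem_alg}(ii), applied to $Z$, the group $G$ acts faithfully on $L$; its fixed field is $K$. By Tsen's theorem, the norm $L^\times\to(L^H)^\times$ is surjective for every subgroup $H\subset G$ (\cite[Ch.~X, \S7]{Se}). We are free to change $g$ by $p$-th powers.

\begin{claim}
We may assume that $g\in K^\times$, and that $g$ is a $pn$-th power in $\cH(x)$ for every $x\in\partial U$.
\end{claim}
\begin{pfclaim}
The $C$-algebra $A:=K\cap\cO(X)$ is dense in $\cO(U)$. Let $b\in\cO(U)$ be a non-zero-divisor. Then $A$ surjects onto the finite dimensional space $\cO(U)/b$; choose a linear section $\theta$. If $a\in A$ is close to $b$, then $a':=a-\theta(a\bmod b)$ is close to $b$ and lies in the closed ideal $b\cO(U)$. By the open mapping theorem $a'/b$ is close to $1$, so it is a $p$-th power. Applying this to a numerator and a denominator of $g$, we achieve $g\in K^\times$. Next, by weak approximation there is $h\in K^\times$ such that $g/h^p$ is as close to $1$ as we wish at every $x\in\partial U$. We replace $g$ by $g/h^p$.
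\end{pfclaim}

For $x\in\partial U$ let $L_x:=\prod_{y\mapsto x}\cH(y)$. It is a Galois algebra over $\cH(x)$ with group $G$. By weak approximation, $L$ is dense in $\prod_{x\in\partial U}L_x$.

\begin{claim}\label{cl_tate}
Every element of norm $1$ in $L_x^\times$ is of the form $\prod_{\sigma\in G}\sigma(e_\sigma)/e_\sigma$ with $e_\sigma\in L_x^\times$.
\end{claim}
\begin{pfclaim}
Let $H\subset G$ be a subgroup. We have $H^1(H,L_x^\times)=0$ by Hilbert 90. The group of norms in $(L_x^H)^\times$ contains the dense subgroup $(L^H)^\times$ and the open subgroup of $n$-th powers, so $\widehat H^0(H,L_x^\times)=0$. Hence $L_x^\times$ is cohomologically trivial (\cite[Ch.~IX, \S5, Th.~8]{Se}). The claim is the vanishing of $\widehat H^{-1}(G,L_x^\times)$.
\end{pfclaim}

Choose $b\in L^\times$ with $\Nm(b)=g$. For $x\in\partial U$ write $g=w_x^{pn}$ with $w_x\in\cH(x)$. Then $b/w_x^p\in L_x^\times$ has norm $1$, and claim \ref{cl_tate} provides elements $e_{\sigma,x}$ for it. Choose $e_\sigma\in L^\times$ close to $e_{\sigma,x}$ for all $x$ at once, and set
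$$
g':=b\cdot\prod_{\sigma\in G}e_\sigma/\sigma(e_\sigma).
$$
Then $\Nm(g')=g$. Moreover $g'/w_x^p$ is close to $1$ in $L_x$, so $g'$ is a $p$-th power there.
\end{proof}

\subsection{Joining the sheets}\label{sec_necks}

\para\label{par_neck} We first describe a model neck. Choose $b_1,\dots,b_n\in C^+$ with distinct residues. The rational function
$$
\tau:=\sum_{i=1}^n\frac{p^3}{w-b_i}
$$
is a map $\P^1\to\P^1$ of degree $n$. If $|w-b_i|\geq1$ for all $i$, then $|\tau|\leq|p^3|$. If $|w-b_i|<1$, then $\tau$ differs from its $i$-th term by at most $|p^3|$. So the preimage of the disc $\{|\tau|\leq1\}$ is the connected curve
$$
N:=\P^1\setminus\bigcup_i\{|w-b_i|<|p^3|\},
$$
and the preimage of the circle $\{|\tau|=1\}$ is the disjoint union of the $n$ circles $N_i:=\{|w-b_i|=|p^3|\}$. For degree reasons, each $N_i$ maps isomorphically onto $\{|\tau|=1\}$.

Let $k_1,\dots,k_n$ be integers whose sum is divisible by $p$, and set $\psi:=\prod_i(w-b_i)^{-k_i}$. On $N$ the divisor of $\psi$ is $(\sum k_i)\cdot\infty$, which is divisible by $p$. On $N_i$, both $\tau\cdot(w-b_i)$ and the $w-b_l$ with $l\neq i$ lie in $C^\times\cdot(1+p^3\cO^+)$. Therefore {\em $\psi/\tau^{k_i}$ is the $p$-th power of a unit on $N_i$}.

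\begin{proposition}\label{prop_necks}
Suppose $n\geq2$. Let $U_1,\dots,U_q\subset X$ be Weierstrass domains, with closed functions $g_1,\dots,g_q$. Let $U_0\subset X$ be a closed disc which is a Weierstrass domain and over which $Z$ is trivial. There exist a connected curve $Y$, a finite morphism $f:Y\to X$, and closed functions $h_j$ on $f^{-1}(U_j)$ for $0\leq j\leq q$, such that:
\begin{enumerate}
\item $Z$ is locally split over $Y$;
\item $f_*s(h_j)=s(g_j)$ for $1\leq j\leq q$;
\item $s(h_0)\neq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $j\geq1$ let $g'_j$ be given by lemma \ref{lem_norm}. For $j=0$ we make an explicit choice. Let $t$ be a coordinate that identifies $U_0$ with the unit disc, and let $g'_0$ be the function on the $n$ sheets of $Z_{U_0}$ whose components are
$$
(t-p^3)/t,\quad t/(t-p^3),\quad1,\quad\dots,\quad1.
$$
It has norm $1$, and it is a $p$-th power at the boundary.

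Let $S\subset X$ be the finite non-empty set of images of the zeros and poles of all the $g'_j$. Fix a skeleton of each $U_j$. Around the points $a\in S$ choose disjoint closed discs $D_a=\{|\tau_a|\leq1\}$, with $\tau_a(a)=0$, so small that:
\begin{itemize}
\item[(a)] $Z$ is trivial over $D_a$; we number its sheets there;
\item[(b)] for every $j$, either $D_a$ is disjoint from $U_j$, or it lies in $U_j$ and avoids the chosen skeleton;
\item[(c)] if $a\in U_j$, the restriction of $g'_j$ to the $i$-th sheet over $D_a$ is $\tau_a^{k_i}$ times the $p$-th power of a unit, for an integer $k_i=k_i(a,j)$.
\end{itemize}
In (c), the sum of the $k_i$ is the order of $\Nm(g'_j)$ at $a$, so it is divisible by $p$.

Let $X^\circ$ be the complement in $X$ of the open discs $\{|\tau_a|<1\}$, and $Z^\circ$ its preimage in $Z$. Over $D_a$ place a copy $N_a$ of the neck \eqref{par_neck}, with $\tau=\tau_a$. Glue its $i$-th circle to the $i$-th sheet of $Z^\circ$ over $\{|\tau_a|=1\}$. We obtain a smooth space $Y$ which is finite over $X$, hence affinoid. It is connected, since $Z^\circ$ and the $N_a$ are. Moreover $Z$ is trivial over $Z^\circ$ because it is Galois, and over $N_a$ by (a). This gives (i).

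Fix $j$. For $a\in S\cap U_j$ let $\psi_a$ be the function on $N_a$ attached by \eqref{par_neck} to the integers $k_i(a,j)$. On $N_a\cap Z^\circ$ we have $g'_j=u_a^p\psi_a$ for a unit $u_a$. The $u_a$ are the transition functions of a line bundle on the affinoid $f^{-1}(U_j)$. Choose a global section of it which is non-zero on each connected component. Such a section consists of functions $e$ on $Z^\circ\cap f^{-1}(U_j)$ and $e_a$ on $N_a$, with $e=u_ae_a$ on the overlaps. Then $g'_j/e^p$ and the $\psi_a/e_a^p$ glue to a meromorphic function $h_j$ on $f^{-1}(U_j)$.

The divisor of $h_j$ is divisible by $p$, because $g'_j$ is a unit on $Z^\circ\cap f^{-1}(U_j)$ and the divisor of $\psi_a$ is divisible by $p$. By (b), the boundary of $f^{-1}(U_j)$ lies in $Z^\circ$ and equals $\partial Z_{U_j}$. Hence $h_j$ is closed.

Let $j\geq1$, and let $v$ be a branch along the skeleton of $U_j$. The branches over $v$ lie in $Z^\circ$. By \eqref{par_flow} and (R4),
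$$
(f_*s(h_j))(v)\equiv\sum_{w\mapsto v}\ord_w(g'_j)=\ord_v(\Nm g'_j)\equiv\ord_v(g_j)\pmod p,
$$
which is (ii). Finally let $j=0$, and let $a$ be the point $t=p^3$, so that $k_1(a,0)=1$. On the branch of $N_a$ that leaves the Gauss point in the direction of $b_1$, the value of $s(h_0)$ is $-1$. This proves (iii).
\end{proof}

\subsection{Removing the branch points}\label{sec_branch}

\begin{proposition}\label{prop_etale}
Let $f:Y\to X$ be a finite morphism from a connected curve, such that $Z$ is locally split over $Y$. Let a neighbourhood of each ramification point of $f$ be given. There exist:
\begin{enumerate}
\item open discs around the ramification points, whose closures lie in the given neighbourhoods, and whose complement is an affinoid domain $V\subset Y$;
\item a connected finite \'etale covering $X'\to X$ over which $Z$ is locally split;
\item an $X$-isomorphism of $V$ onto a Weierstrass domain of $X'$.
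\end{enumerate}
\end{proposition}
\begin{proof}
If $f$ is \'etale we take $X':=V:=Y$. Otherwise choose $F\in\cM(Y)$ with simple poles at the ramification points and no other poles. Around these points choose disjoint closed discs inside the given neighbourhoods, on which $F$ has no zeros and over which $Z$ is trivial. Let $\Delta$ be their union. After multiplying $F$ by a small constant, the locus $\{|F|\geq|p|\}$ lies in $\Delta$, and each of $\{|F|>|p|\}$ and $\{|F|>1\}$ consists of one open disc around each ramification point. Set
$$
V:=\{|F|\leq|p|\}\ \subset\ U:=\{|F|\leq1\}.
$$
The graph of $F$ identifies $U$ with a closed subspace of $Y\times\D$. So $U$ is affinoid, $V$ is a Weierstrass domain in it, and $(T,F):U\to\D^2$ is finite. Both $U$ and $V$ are connected. Since $T$ is \'etale on $U$, the derivation $\delta:=d/dT$ is a bounded operator on $\cO(U)$ and on $\cO(V)$. Let $Q$ be a large power of $p$, and set
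$$
T':=T+F^Q\in\cO^+(U).
$$

\begin{claim}
For $Q$ large, $T':U\to\D$ is finite and \'etale.
\end{claim}
\begin{pfclaim}
We have $dT'=(1+QF^{Q-1}\delta F)\,dT$, and the factor in parentheses is a unit for $Q$ large. A morphism of affinoids is finite if and only if its reduction is finite (\cite[\S6.3.5, Th.~1]{BGR}). So the reduction of $\cO(U)$ is finite over $k[\bar T,\bar F]$, where $k:=C^+/\fm$. It has dimension one, hence $P(\bar T,\bar F)=0$ for some non-zero polynomial $P$ over $k$. If $Q>\deg P$, the relation $P(\bar T'-\bar F^Q,\bar F)=0$ shows that $\bar F$ is integral over $k[\bar T']$. Then so is $\bar T$, and $T'$ is finite.
\end{pfclaim}

\begin{claim}\label{cl_auto}
For $Q$ large, there is an automorphism $\alpha$ of $V$ with $T'\circ\alpha=T$, which preserves the subset $V^-:=\{|F|<|p|\}$.
\end{claim}
\begin{pfclaim}
On $V$ we have $|F^Q|\leq|p|^Q$. Hence for $Q$ large the Taylor series
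$$
\phi\mapsto\sum_{i\geq0}\frac{F^{Qi}}{i!}\,\delta^i\phi
$$
converges to a $C$-algebra endomorphism of $\cO(V)$, at distance less than $1$ from the identity for the operator norm attached to the supremum norm. It is therefore an automorphism. It takes $T$ to $T'$, and it moves $F$ by less than $|p|$. We let $\alpha$ be the automorphism of $V$ given by its inverse.
\end{pfclaim}

Form the fibre product $U\times_\D X$ of $T':U\to\D$ and $T:X\to\D$. Both projections are finite \'etale. By claim \ref{cl_auto}, the pair $(\alpha,f)$ defines an $X$-morphism $\iota:V\to U\times_\D X$. Let $X_1$ be the connected component that contains its image, and $\rho:X_1\to U$ the projection. Then $\iota\circ\alpha^{-1}$ is a section of $\rho$ over $V$. So $\iota$ is an isomorphism onto an open and closed subset of $\rho^{-1}(V)$, which is a Weierstrass domain of $X_1$.

It remains to split $Z$ on the rest of $X_1$. The set
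$$
W:=X_1\setminus\iota(V^-)=\rho^{-1}\{|F|\geq|p|\}\ \cup\ \bigl(\rho^{-1}(V)\setminus\iota(V)\bigr)
$$
is a union of two affinoid domains. We have $X_1=W\cup\iota(V)$ and $W\cap\iota(V)=\iota(\{|F|=|p|\})$. Since $\{|F|=|p|\}\subset\Delta$, the covering $Z$ is trivial over this intersection. We can therefore glue $Z\times_XW$ to the trivial covering of degree $n$ of $\iota(V)$. The result is a finite \'etale covering of $X_1$. Let $X'$ be its connected component containing one chosen copy of $V$. This copy is a Weierstrass domain of $X'$. The part of $X'$ over $W$ maps to $Z$, so $Z$ is trivial over it. The part over $\iota(V)$ consists of copies of $V\subset Y$, over which $Z$ is locally split by assumption.
\end{proof}

\begin{corollary}\label{cor_step}
In the situation of proposition {\em\ref{prop_necks}}, there exist a connected finite \'etale covering $f':X'\to X$ and Weierstrass domains $U'_j\subset X'$ with $f'(U'_j)\subset U_j$, carrying closed functions $h'_j$ for $0\leq j\leq q$, such that:
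\begin{enumerate}
\item $Z$ is locally split over $X'$;
\item $f'_*s(h'_j)=s(g_j)$ in $H_1(|U_j|,\F_p)$ for $1\leq j\leq q$;
\item $s(h'_0)\neq0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $f:Y\to X$ and the $h_j$ as in proposition \ref{prop_necks}, and fix a skeleton of each $f^{-1}(U_j)$. Around each ramification point of $f$ choose a closed disc so small that the following holds for every $j$: either the disc is disjoint from $f^{-1}(U_j)$, or it lies in $f^{-1}(U_j)$, avoids the skeleton, and $h_j$ is a $p$-th power on it. This is possible because the divisor of $h_j$ is divisible by $p$.

Apply proposition \ref{prop_etale} with these neighbourhoods. Let $U'_j$ be the image in $X'$ of $V\cap f^{-1}(U_j)$, and $h'_j$ the restriction of $h_j$. The new boundary points lie in the chosen discs, so $h'_j$ is closed. We have only removed open discs away from the skeleton, so the inclusion into $f^{-1}(U_j)$ identifies $s(h'_j)$ with $s(h_j)$.
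\end{proof}

\section{Deeply ramified towers}

In section \ref{sec_constr} we iterate corollary \ref{cor_step} to build the tower, and in section \ref{sec_fail} we draw the consequences for purity and perfectoidness. Section \ref{sec_dich} is independent of what precedes, and applies to every deeply ramified tower.

\subsection{Construction of the tower}\label{sec_constr}

\para\label{par_deep} Let $(X_m\mid m\geq0)$ be a tower of adic spaces of finite type over $C$. We denote by $X_\infty$ the limit of the underlying topological spaces, and by $\cO^+$ the colimit of the pullbacks of the sheaves $\cO^+_{X_m}$. For $x=(x_m)\in X_\infty$, the {\em completed residue field\/} $\cH(x)$ is the completion of the union of the residue fields of the $x_m$. The stalk of $\cO^+/p$ at $x$ is $\cH(x)^+/p$, where $\cH(x)^+$ is the valuation ring of $x$.

Following \cite[\S7.4]{GR}, the tower is {\em deeply ramified\/} if the map $\Omega^+\to\Omega^+[1/p]$ is an epimorphism of sheaves on $X_\infty$. Here $\Omega^+[1/p]$ is the colimit of the usual sheaves of differentials, and the image of $\Omega^+$ contains $a\,db$ for all local sections $a,b$ of $\cO^+$. For such a tower, Frobenius is surjective on every $\cH(x)^+/p$ by \cite[\S\S6.6, 7.4]{GR}, so the fields $\cH(x)$ are perfectoid.

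\begin{theorem}\label{th_tower}
There is a tower $\D=X_0\leftarrow X_1\leftarrow\cdots$ of connected finite \'etale coverings with the following properties.
\begin{enumerate}
\item Every finite \'etale covering of $\D$ is locally split over $X_m$ for $m$ large.
\item The tower is deeply ramified, and $\cH(x)$ is algebraically closed for every $x\in X_\infty$.
\item For every non-empty open subset $W\subset X_\infty$ there are $m\geq0$ and $c\in H^1(|X_m|,\F_p)$ such that the image of $c$ in $H^1(W,\cO^+/p)$ has annihilator $pC^+$.
\end{enumerate}
\end{theorem}
\begin{proof}
By lemma \ref{lem_alg}(i) we can list the finite \'etale coverings of $\D$ as $E_0,E_1,\dots$. Let $X\to\D$ be one of them. Call {\em test disc\/} a connected component of the preimage in $X$ of a disc $\{|T-a|\leq|p|^k\}$, with $a\in C^+\cap\overline\Q$ and $k\geq0$, provided it maps isomorphically onto this disc. Test discs are Weierstrass domains. There are countably many of them, and every non-empty open subset of the adic space $X$ contains one.

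We construct $X_m$ by induction, together with Weierstrass domains $U_{m,j}\subset X_m$ and closed functions $g_{m,j}$ on them, for $1\leq j\leq m$. At each step we also attend to one test disc $D$ of one of the curves $X_l$ with $l\leq m$. A diagonal enumeration ensures that every test disc of every $X_l$ gets its turn.

Given $X_m$ and $D$, choose a connected Galois covering $Z\to X_m$ of degree at least $2$ that trivializes $E_m$. This is possible because $\D$ has connected \'etale coverings of unbounded degree, namely $y^{p^k}=1+pT$. Choose a test disc $U_0\subset X_m$ lying over $D$, over which $Z$ is trivial. Now apply corollary \ref{cor_step} to $U_0$ and the pairs $(U_{m,j},g_{m,j})$. It gives $X_{m+1}$, the pairs $(U_{m+1,j},g_{m+1,j})$ for $j\leq m$, and a new pair $(U_{m+1,m+1},g_{m+1,m+1})$ lying over $D$, whose cycle is non-zero. Property (i) is clear.

(iii): The open set $W$ contains the preimage $D_\infty$ of a test disc $D$ of some $X_l$. Let $j$ be the index of the pair that was created for $D$. By \eqref{par_skel}, the image of $s(g_{j,j})$ in $H_1(|X_j|,\F_p)$ is non-zero. Choose $c\in H^1(|X_j|,\F_p)$ that pairs non-trivially with it. For $m\geq j$, the cycle $s(g_{m,j})$ pushes forward to $s(g_{j,j})$, so it pairs non-trivially with the pullback of $c$.

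Suppose that $\lambda c$ vanishes in $H^1(W,\cO^+/p)$. Then it vanishes on $D_\infty$. The latter is the limit of the spectral spaces $D_m:=D\times_{X_l}X_m$, so
$$
H^1(D_\infty,\cO^+/p)=\mathop{\mathrm{colim}}_mH^1(D_m,\cO^+/p)
$$
by \cite[Tag 0A37]{St}. Hence $\lambda c$ vanishes on $D_m$ for some $m\geq j$, and therefore on $U_{m,j}\subset D_m$. Proposition \ref{prop_obstr} gives $\lambda\in pC^+$.

(ii): By (i), for every $k$ the equation $y^{p^k}=1+pT$ has a solution in $\cO^+$, locally on $X_\infty$. Then $dT=p^{k-1}y^{p^k-1}dy$. As $dT$ generates the differentials of every $X_m$, the tower is deeply ramified.

For the residue fields we may replace $x$ by its generization of rank one, which has the same completed residue field. If $x_0$ is a classical point, then $\cH(x)=C$. Otherwise $C(T)$ is a dense subfield of $\cH(x_0)$. Let $E$ be a finite extension of $\cH(x_0)$. By Krasner's lemma, $E=\cH(y)$ for a point $y$ over $x_0$ on a connected curve $Y$ finite over $\D$. Apply proposition \ref{prop_etale} with $Z=X=\D$, and with neighbourhoods that avoid $y$. We find a point over $x_0$, with residue field $E$, on a finite \'etale covering of $\D$. By (i), $E$ embeds in $\cH(x_m)$ over $\cH(x_0)$ for $m$ large. Hence $\bigcup_m\cH(x_m)$ is algebraically closed, and so is its completion.
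\end{proof}

\subsection{Failure of purity}\label{sec_fail}

In this section $(X_m)$ is the tower of theorem \ref{th_tower}.

\begin{corollary}\label{cor_trace}
Let $W\subset X_\infty$ be a non-empty open subset. There is a locally split Galois covering of degree $p$ of some $X_m$, with group $G$, whose pullback $\tilde W\to W$ satisfies
$$
C^+\cap\Tr\bigl(\cO^+(\tilde W)\bigr)=pC^+.
$$
In particular the trace is not almost surjective, and $H^2(G,\cO^+(\tilde W))$ contains $C^+/p$.
\end{corollary}
\begin{proof}
Take the covering classified by the class $c$ of theorem \ref{th_tower}(iii), and let $\sigma$ generate $G$. Suppose that $\Tr(b)=\lambda\in C^+$, and set $z:=-\sum_{i=0}^{p-1}i\,\sigma^i(b)$. Then $\sigma z-z=\lambda-pb$. Hence $\lambda c=0$ in $H^1(W,\cO^+/p)$, and $\lambda\in pC^+$. Conversely $\Tr(1)=p$. Finally $H^2(G,\cO^+(\tilde W))$ is the cokernel of the trace, since $G$ is cyclic.
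\end{proof}

\para To a tower $(Y_m)$ of affinoids over $C$ one attaches the diamond $Y_\infty^\diamond:=\lim Y_m^\diamond$. Its points with values in a perfectoid space $S$ over $C$ are the compatible systems of $C$-morphisms $S\to Y_m$. Its underlying topological space is $Y_\infty$ (\cite[Lemmas 11.22 and 15.6]{Sch17}). Representability of this diamond is the weakest of the usual notions of perfectoidness for a tower; see \cite[\S2.1]{QY}.

\begin{lemma}\label{lem_perf}
Let $(Y_m)$ be a deeply ramified tower of affinoids. Suppose that the open subdiamond of $Y_\infty^\diamond$ attached to $W\subset Y_\infty$ is an affinoid perfectoid space $S$. Then $H^1(W,\cO^+/p)$ is almost zero.
\end{lemma}
\begin{proof}
The morphisms $S\to Y_m$ identify $|S|$ with $W$ and induce a map of sheaves $\cO^+/p\to\cO_S^+/p$. Let $x\in W$, and let $L$ be the completed residue field of $S$ at $x$. We get an embedding of valued fields $\cH(x)\to L$. Since $\cH(x)$ is perfectoid, the points $x_m$ define a morphism $\mathrm{Spa}(\cH(x),\cH(x)^+)\to Y_\infty^\diamond$. It factors through $S$, and yields a left inverse $L\to\cH(x)$. Hence $\cH(x)=L$, and our map of sheaves is an isomorphism on stalks. By \cite[Th.~6.3]{Sch12}, $H^i(S,\cO_S^+)$ is almost zero for $i>0$, whence the lemma.
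\end{proof}

\begin{theorem}\label{th_nowhere}
No non-empty open subdiamond of $X_\infty^\diamond$ is a perfectoid space.
\end{theorem}
\begin{proof}
Such a subdiamond would contain a non-empty affinoid perfectoid open subset. On that subset, lemma \ref{lem_perf} contradicts theorem \ref{th_tower}(iii).
\end{proof}

\begin{corollary}\label{cor_free}
There are an affinoid perfectoid space $S$ over $C$ and a profinite group $H$, acting continuously on $S$ and freely on $|S|$, such that no non-empty open subdiamond of $S/H$ is a perfectoid space.
\end{corollary}
\begin{proof}
Let $S$ be the universal pro-finite \'etale covering of $\D$, which is affinoid perfectoid by \cite[Lemma 10.1.6]{SW}. It dominates $X_\infty$, and $X_\infty^\diamond=S/H$ for a closed subgroup $H$ of the fundamental group of $\D$. By theorem \ref{th_tower}(i), $S\to X_\infty$ is a limit of locally trivial finite Galois coverings. Hence $H$ acts freely on $|S|$.
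\end{proof}

\begin{corollary}\label{cor_dim}
Let $Y$ be a non-empty affinoid space over $C$ with an \'etale morphism to $\D^d$, where $d\geq1$. There is a deeply ramified tower $(Y_m)$ of finite \'etale coverings of $Y$ such that, for every non-empty open $W\subset Y_\infty$, the module $H^1(W,\cO^+/p)$ contains $C^+/p$. The diamond $Y_\infty^\diamond$ is nowhere perfectoid.
\end{corollary}
\begin{proof}
Set $Y_m:=Y\times_{\D^d}(X_m)^d$. Applied to each coordinate, the argument of theorem \ref{th_tower}(ii) shows that this tower is deeply ramified. An \'etale morphism is a local isomorphism near classical points. So $W$ contains the preimage of an open subset of some $Y_l$ that maps isomorphically onto a product of test discs $D_1\times\cdots\times D_d$. Choose compatible systems of classical points over $D_2,\dots,D_d$. They define compatible morphisms $D_1\times_{X_l}X_m\to Y_m$, whose limit $D_{1,\infty}\to W$ is a section of the first projection. Apply theorem \ref{th_tower}(iii) to $D_{1,\infty}$, and pull back the resulting class to $W$ along the first projection. Its annihilator is $pC^+$, as one sees by restricting along the section. The last assertion follows from lemma \ref{lem_perf}.
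\end{proof}

\subsection{A dichotomy}\label{sec_dich}

One might hope that deep ramification gives at least a weaker bound on cohomology in favourable cases. We conclude by showing that any non-trivial bound is already equivalent to almost vanishing.

\begin{proposition}\label{prop_dich}
Let $(Y_m)$ be a deeply ramified tower of adic spaces of finite type over $C$, let $W\subset Y_\infty$ be open, and let $i\geq0$. The annihilator of $H^i(W,\cO^+/p)$ either contains $\fm$ or equals $pC^+$.
\end{proposition}
\begin{proof}
Let $R$ be the ring of integers of the tilt of $C$, and $t\in R$ an element with $R/t=C^+/p$. Let $\cF_k$ be the sheaf $\cO^+/p$, on which $a\in R$ acts through the class of $a^{1/p^k}$. By \eqref{par_deep}, Frobenius defines $R$-linear epimorphisms $\cF_{k+1}\to\cF_k$. Looking at stalks, we see that $\cF_k$ is flat over $R/t^{p^k}$ and that $\cF_{k+1}/t^{p^k}=\cF_k$. Set
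$$
K:=R\!\lim_kR\Gamma(W,\cF_k),\qquad P^j:=H^j(K).
$$
The complex $K$ is derived $t$-complete, and the shift of the index $k$ gives it a Frobenius-semilinear automorphism. The transition maps vanish on the $t$-torsion of the $\cF_k$, so the cone of $t$ on $K$ is $R\Gamma(W,\cO^+/p)$. We obtain an exact sequence
$$
0\to P^i/t\to H^i(W,\cO^+/p)\to P^{i+1}[t]\to0.
$$

Suppose that the annihilator is not $pC^+$. Then the middle term is killed by $t^a$ for some $a\in\Z[1/p]$ with $0<a<1$. It follows that $t^aP^i=t^{1-a}\cdot t^aP^i$. The module $t^aP^i$ is derived $t$-complete, being the image of an endomorphism of $P^i$, so it vanishes by the derived Nakayama lemma. Likewise, an element of $P^{i+1}$ killed by $t^b$ with $b\geq1$ is killed by $t^{b-1+a}$. By iteration, $t^a$ kills the whole torsion submodule of $P^{i+1}$.

Both $P^i$ and this torsion submodule carry a Frobenius-semilinear automorphism. Being killed by $t^a$, they are therefore killed by $t^{a/p^k}$ for every $k$. So the outer terms of the exact sequence are almost zero, and so is the middle one.
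\end{proof}

\end{document}
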